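# A short proof of the central limit theorem for Lyapunov–Perron reductions of mean field SPDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Liu and Wang proved functional central limit theorems for the random invariant manifold of a mean field system of SPDEs and for the dynamics reduced to it. We give a short proof of both theorems, with the same hypotheses, topologies and limits. We show that a backward orbit of the particle system equals its mean field limit, plus an average of conditionally independent terms, plus an error of order $1/N$. The theorems then follow from the classical central limit theorem and Kolmogorov's criterion.

## 1. Introduction

Let $H=L^2(0,\pi)$, let $\Delta$ be the Dirichlet Laplacian, and let $A=\Delta+\gamma$ with $\gamma>0$. Consider the system

$$
du_i=\Big[Au_i+f(u_i)+\frac\gamma N\sum_{j=1}^N\big(u_j-u_i+g(u_j-u_i)\big)\Big]dt+\sigma\,dW_i,\qquad 1\le i\le N. \tag{1}
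$$

**Previous results.** Under a spectral gap condition, the Lyapunov–Perron method [5] gives a random invariant manifold whose dimension does not depend on $N$. This manifold and the mean field approximation of the dynamics on it are due to Zhao and Wang; see the account in [1].

Liu, Liu and Wang [1, Theorems 2.1 and 2.2] proved functional central limit theorems for the backward orbits that define the manifold and for the reduced dynamics. To my knowledge, theirs is the only previous proof. It uses:

- regularity estimates in fractional power spaces;
- symmetrization and entropy bounds for empirical processes indexed by an infinite dimensional set;
- compactness of empirical measures on path space, with exchangeability arguments to identify subsequential limits;
- repeated truncations of the backward time axis.

**What is new.** We prove both theorems without these steps and without using any result of [1]. The proof rests on three observations.

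1. The gap condition of [1], stated for an exponential weight $\eta$, also gives a contraction for the weight $\eta/2$. Cauchy–Schwarz therefore controls quadratic errors on the whole half-line.
2. The linearized equation can be solved before summing over the particles. This expresses the fluctuation as a normalized sum of conditionally independent terms, up to an $L^2$ error $O(N^{-1/2})$. This quantitative expansion, Proposition 5, is not in [1].
3. The random change of center coordinate in the reduced dynamics only adds an empirical mean to the forcing. One argument therefore covers both theorems.

The underlying ideas are classical. We use the synchronous coupling [10] and Tanaka's idea of linearizing a fixed point equation in the empirical measure of the noises [11, 4]. We also use the expansions of von Mises and Hoeffding [8, 6], and scales of weighted spaces as in center manifold theory [12]. No theorem from these works is needed.

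**Tools.** We quote three standard facts about random variables in a separable Hilbert space.

**(T1)** The central limit theorem holds for i.i.d. square integrable variables [2].

**(T2)** For $2\le p<\infty$ and martingale differences $d_j$, we have $\|\sum_j d_j\|_{L^p}^2\le C_p\sum_j\|d_j\|_{L^p}^2$. This is Burkholder's inequality [3] followed by Minkowski's.

**(T3)** (Kolmogorov–Chentsov; [9, Theorem I.2.1], [7, Theorem 16.5].) Let $V^N$ be random fields on a compact box in $\mathbb R^d$. Suppose that $\|V^N(\lambda)-V^N(\lambda')\|_{L^p}\le C|\lambda-\lambda'|^{1/2}$ for some $p>2d$, uniformly in $N$. Then the $V^N$ have continuous versions, with a Hölder seminorm bounded in $L^p$. If their finite dimensional distributions converge, the limit has a continuous version and convergence in law holds in the uniform topology.

## 2. Setting and statement

Let $P$ be the spectral projection of $A$ onto its finite dimensional center unstable space $H_{cu}$. A particle is described by a pair $U=(\bar u,\hat u)$ in the Hilbert space $\mathbf H=H\times H$, consisting of the particle average and the deviation from it. For pairs $U,V,Y$, the letters $u,v,y$ denote the sum of the two components.

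Put $\mathbf A=A\oplus\Delta$ and $\mathbf P(\bar u,\hat u)=(P\bar u,0)$, and identify the range of $\mathbf P$ with $H_{cu}$. Let $\beta<0\le\alpha$ satisfy

$$
\|e^{s\mathbf A}\mathbf P\|\le e^{\alpha s}\quad(s\le0),\qquad \|e^{s\mathbf A}(I-\mathbf P)\|\le e^{\beta s}\quad(s\ge0).
$$

The hypotheses are those of [1], where $f$ and $g$ are called $\nabla U$ and $\nabla K$.

- **(H1)** The $W_i$ are independent two-sided Wiener processes in $H$ with trace class covariance $Q$.
- **(H2)** The maps $f,g:H\to H$ are $C^2$ with bounded first and second derivatives, and $g$ is odd. Put $L=\sup\|Df\|+\gamma\sup\|Dg\|$.
- **(H3)** For some $\eta\in(\beta,0)$, we have $q:=8L\big(\frac1{\alpha-\eta}+\frac1{\eta-\beta}\big)<1$.

Let $W_0$ and $W_\bullet$ be two further independent copies of $W_1$. We write $E_j$ for integration over $W_j$ alone.

### Backward orbits

Define

$$
z_i(t)=\sigma\int_{-\infty}^te^{(t-s)\Delta}dW_i(s),\qquad F(U,V)=\big(f(v),\ f(u)-f(v)+\gamma g(v-u)\big),
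$$

$$
\mathcal KG(r)=\int_0^re^{(r-s)\mathbf A}\mathbf PG(s)\,ds+\int_{-\infty}^re^{(r-s)\mathbf A}(I-\mathbf P)G(s)\,ds,\qquad r\le0.
$$

Our processes have time variable $r\le0$. They also depend on a shift $t$ of the noise and a center parameter $\xi\in H_{cu}$. We write $V(r;t,\xi)$ when these need to be displayed. Put

$$
a_i(r)=\big(e^{rA}\xi,\ z_i(t+r)\big),\qquad \zeta_j=(z_j,-z_j)(t+\cdot)+\gamma\mathcal K\big(z_j(t+\cdot),0\big).
$$

The finite and limiting backward orbits are the solutions, of growth $O(e^{\eta r})$, of

$$
U_i^N=a_i+\frac1N\sum_{j=1}^N\big[\zeta_j+\mathcal KF(U_i^N,U_j^N)\big], \tag{2}
$$

$$
U_i=a_i+\mathcal KE_0F(U_i,U_0). \tag{3}
$$

In (3), $U_i$ is the same function of $W_i$ for every $i$. Both equations are solved in Section 3.

These are the orbits $\mathbf U_i^{N,*}$ and $\mathbf U_i^*$ of [1], evaluated at the shifted sample $\theta_t\omega$. Indeed, (3) is the limiting system of [1]. For (2), let $\bar z=N^{-1}\sum_jz_j$ and subtract the Ornstein–Uhlenbeck pair $(\bar z,z_i-\bar z)(t+\cdot)$ from both sides. The right side becomes

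$$
(e^{rA}\xi,0)+\mathcal K\Big[\frac1N\sum_jF(U_i^N,U_j^N)+\big(\gamma\bar z(t+\cdot),0\big)\Big],
$$

which gives the Lyapunov–Perron equation of [1]. Set $Y_i^N=\sqrt N(U_i^N-U_i)$.

### Reduced dynamics

To parametrize the manifold by the original coordinate $P\bar u$, one replaces $\xi$ by $\xi-P\bar z(t)$ in (2). Call the resulting orbit $\check U_i^N$. It solves (2) with $\xi$ unchanged and $\zeta_j$ replaced by

$$
\check\zeta_j(r)=\zeta_j(r)-\big(e^{rA}Pz_j(t),0\big). \tag{4}
$$

Put $\bar W^N=N^{-1/2}\sum_{j=1}^NW_j$ and

$$
b_t^N(x)=Ax+\frac1N\sum_{i=1}^NPf\big(\check u_i^N(0;t,x)\big),\qquad b(x)=Ax+EPf\big(u_1(0;t,x)\big).
$$

By stationarity, $b$ does not depend on $t$. The reduced equations, with a common deterministic initial value, are

$$
dX_t^N=b_t^N(X_t^N)\,dt+\sigma N^{-1/2}P\,d\bar W_t^N,\qquad \dot X_t=b(X_t). \tag{5}
$$

We have $\sqrt N(b_t^N-b)=\Gamma_t^N+\mathcal R_t^N$, where, with all orbits evaluated at $(0;t,x)$,

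$$
\Gamma_t^N(x)=\frac1{\sqrt N}\sum_{i=1}^NP\big[f(u_i)-Ef(u_1)\big],\qquad 
\mathcal R_t^N(x)=\frac1{\sqrt N}\sum_{i=1}^NP\big[f(\check u_i^N)-f(u_i)\big]. \tag{6}
$$

### The limits

Let $(e_n)$ be an orthonormal basis of the centered, square integrable, real functions of $W_\bullet$. Let $\chi=(\chi_n)$ be independent standard normal variables, independent of all the Wiener processes. For a square integrable, Hilbert space valued function $h$ of the Wiener processes, set

$$
\mathbb Ih=\sum_n\chi_nE_\bullet[e_nh].
$$

This is the isonormal process in the variable $W_\bullet$. The map $\mathbb I$ is a linear contraction on $L^2$. It commutes with $E_0$, with time integrals, and with bounded operators that do not depend on $W_\bullet$. Given $(W_i)_{i\ge0}$, the variables $\mathbb Ih$ are jointly centered Gaussian, with the covariances that the $h$ have as functions of $W_\bullet$.

Write $D_{ik}=DF(U_i,U_k)$ and $(\mathcal DV)_i=E_0[D_{i0}(V_i,V_0)]$. The limiting fluctuation equation is

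$$
Y_i=\mathcal K\big[(\mathcal DY)_i+\mathbb IF(U_i,U_\bullet)\big]+\mathbb I\zeta_\bullet . \tag{7}
$$

Here $Y_i$ is the same function of $(W_i,\chi)$ for every $i\ge0$, and $\|Y_i(r)\|_{L^2}=O(e^{\eta r})$. Finally, put $\bar W=\mathbb IW_\bullet$ and $Z_{cu}(t)=\mathbb IPz_\bullet(t)$. Evaluating again at $(0;t,x)$, define

$$
\Gamma_t(x)=\mathbb IPf(u_\bullet),\qquad \mathcal R_t(x)=E_0\big[PDf(u_0)\big(y_0-D_\xi u_0\,Z_{cu}(t)\big)\big]. \tag{8}
$$

These are the limits of [1]. The fields $\mathbb G_U=\mathbb If(u_\bullet)$, $\mathbb G_K(v)=\mathbb Ig(u_\bullet-v)$ and $\bar W$ have the joint Gaussian law prescribed there and are independent of the particles. By this independence and Fubini's theorem,

$$
\mathbb IF(U_i,U_\bullet)=\big(\mathbb G_U,\,-\mathbb G_U+\gamma\mathbb G_K(u_i)\big)
$$

for any jointly measurable version of $\mathbb G_K$. This is the forcing $\mathcal B$ of [1]. The term $\mathbb I\zeta_\bullet$ is $\zeta_j$ with $W_j$ replaced by $\bar W$. By variation of constants, it is the process $\mathbb Z$ of [1].

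**Theorem.** *Assume (H1)–(H3). Fix $m\ge1$ and $T,R>0$, and let $B_R$ be the closed ball of radius $R$ in $H_{cu}$.*

**(a)** *Equation (7) has a unique solution. At $t=0$,*

$$
(Y_i^N)_{1\le i\le m}\Longrightarrow(Y_i)_{1\le i\le m}\quad\text{in }C\big(B_R,C([-T,0],\mathbf H)\big)^m .
$$

*For each $\xi$, the process $Y_i(\cdot\,;0,\xi)$ is Gaussian conditionally on the path $U_i(\cdot\,;0,\xi)$.*

**(b)** *We have $(\Gamma^N,\mathcal R^N,\bar W^N)\Longrightarrow(\Gamma,\mathcal R,\bar W)$ in $C([0,T]\times B_R,H_{cu})^2\times C([0,T],H)$. The limit is jointly Gaussian.*

**(c)** *The path $X$ is deterministic, and $E\sup_{0\le t\le T}|X_t^N-X_t|^2\le C_T/N$. Moreover, $\sqrt N(X^N-X)\Longrightarrow Z$ in $C([0,T],H_{cu})$, where $Z$ is Gaussian and is the unique solution of*

$$
dZ_t=\big[Db(X_t)Z_t+\Gamma_t(X_t)+\mathcal R_t(X_t)\big]dt+\sigma P\,d\bar W_t,\qquad Z_0=0. \tag{9}
$$

*Here $Db(x)=A|_{H_{cu}}+E[PDf(u_1)D_\xi u_1](0;0,x)$.*

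Part (a) is Theorem 2.1 of [1]. Parts (b) and (c) together are Theorem 2.2 of [1].

## 3. Contraction at two weights

Constants $C$ are independent of $N$ and uniform for $(t,\xi)$ in a compact box. For $\nu\in\{\eta,\eta/2\}$ and $2\le p<\infty$, put

$$
|V|_\nu=\sup_{r\le0}e^{-\nu r}|V(r)|,\qquad \|V\|_{\nu,p}=\sup_{r\le0}e^{-\nu r}\|V(r)\|_{L^p}.
$$

We use these norms on continuous paths and on $L^p$-continuous processes, respectively. The norm of an indexed family is the largest of the norms of its members. With $p$ fixed, abbreviate $\|V\|=\|V\|_{\eta,p}$ and $\|V\|_*=\|V\|_{\eta/2,2p}$. Then

$$
\|V\|\le\|V\|_*,\qquad \big\|\,|V|\,|V'|\,\big\|\le\|V\|_*\|V'\|_* . \tag{10}
$$

**Lemma 1.**

(i) *The derivative $DF$ is Lipschitz, and $|DF(U,V)(U',V')|\le2L(|U'|+|V'|)$.*

(ii) *In each of the norms above, $\mathcal K$ has norm at most $\kappa:=2\big(\frac1{\alpha-\eta}+\frac1{\eta-\beta}\big)$. Thus $4L\kappa=q<1$.*

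(iii) *For $r,r'\in[-T,0]$, we have $\|\mathcal KG(r)-\mathcal KG(r')\|_{L^p}\le C_T|r-r'|^{1/2}\|G\|$.*

*Proof.* (i) The Lipschitz property follows from (H2). We have

$$
DF(U,V)(U',V')=\big(Df(v)v',\ Df(u)u'-Df(v)v'+\gamma Dg(v-u)(v'-u')\big).
$$

This has norm at most $\sqrt2L(|u'|+|v'|)$. Now use $|u'|\le\sqrt2|U'|$ and $|v'|\le\sqrt2|V'|$.

(ii) Integrating the semigroup bounds shows that the norm is at most $\frac1{\alpha-\nu}+\frac1{\nu-\beta}$. Since $\alpha\ge0$, both weights satisfy $\alpha-\nu\ge(\alpha-\eta)/2$ and $\nu-\beta\ge\eta-\beta$.

(iii) Let $r'=r+\tau$ with $\tau>0$. The center integral is Lipschitz on $[-T,0]$ because $\mathbf{AP}$ is bounded. In the stable integral, the interval $[r,r+\tau]$ contributes at most $C_T\tau\|G\|$. For the rest, the spectral theorem gives

$$
\big\|(e^{(s+\tau)\mathbf A}-e^{s\mathbf A})(I-\mathbf P)\big\|\le\sup_{\mu\ge|\beta|}(\mu\tau)^{1/2}e^{-\mu s}\le C\tau^{1/2}(1+s^{-1/2})e^{\beta s}.
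$$

This is integrable against $e^{-\eta s}ds$ on $(0,\infty)$. ∎

We will repeatedly use the following consequence, valid for any one $\mathsf n$ of these norms:

$$
\text{if }V=\mathcal KG+\Phi,\quad \mathsf n(V)<\infty,\quad \mathsf n(G)\le4L\,\mathsf n(V),\quad\text{then}\quad \mathsf n(V)\le\frac{\mathsf n(\Phi)}{1-q}. \tag{11}
$$

By Lemma 1(i) and Jensen's inequality, $\mathcal D$ has norm at most $4L$ for each $\|\cdot\|_{\nu,p}$. Hence $I-\mathcal{KD}$ is inverted by its Neumann series, and (7) has a unique solution. The series shows that $Y_i$ is a function of the path $U_i$ and the Gaussian fields, as required in [1].

**The noise.** The $n$th sine coefficient of $z_i$ is a stationary scalar Ornstein–Uhlenbeck process with rate $n^2$. Therefore

$$
E|z_i(t)-z_i(s)|^2=\sigma^2\sum_nQ_{nn}\frac{1-e^{-n^2|t-s|}}{n^2}\le\sigma^2|t-s|\operatorname{Tr}Q.
$$

Since Gaussian moments are comparable,

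$$
\|z_i(t)-z_i(s)\|_{L^p}\le C_p|t-s|^{1/2}\qquad\text{for all }p<\infty. \tag{12}
$$

By (T3), $z_i$ is continuous and its supremum over a unit interval has all moments. Summing over unit intervals shows that $|z_i(t+\cdot)|_{\eta/2}$ has all moments. In particular, $t\mapsto z_i(t+\cdot)$ is almost surely continuous for the weaker norm $|\cdot|_\eta$.

**The orbits.** By Lemma 1, the right sides of (2) and (3) are $q$-contractions for $|\cdot|_\nu$ and $(E|\cdot|_\nu^p)^{1/p}$, respectively. Both equations therefore have unique solutions, and by uniqueness these do not depend on $\nu$ or $p$. Thus $\|U\|_*\le C$ and $\|U^N\|_*<\infty$ for every $p$.

Applied pathwise, (11) shows that $U^N$ and $\check U^N$ are continuous in $(r,t,\xi)$. It also shows that they are $(1-q)^{-1}$-Lipschitz in $\xi$ for $|\cdot|_\eta$. Hence $b_t^N$ is Lipschitz, with a deterministic constant independent of $N$ and $t$.

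Let $\delta$ denote the difference between the values at two parameters $(t,\xi)$ and $(t',\xi')$. Put $\varepsilon=(|t-t'|+|\xi-\xi'|)^{1/2}$. From (12), and then from (11) applied to (2) and (3), we get

$$
\|\delta a\|_*+\|\delta\zeta\|_*\le C\varepsilon,\qquad \|\delta U\|_*+\|\delta U^N\|_*\le C\varepsilon. \tag{13}
$$

Increments of $U_i$ in $r$ are controlled by (12) and Lemma 1(iii). So (T3) gives a version of $U_i$ that is continuous in $(r,t,\xi)$, and we use this version.

**Lemma 2.** *For $w\in H_{cu}$, let $Jw=(I-\mathcal{KD})^{-1}(e^{rA}w,0)$. Then $J_i=D_\xi U_i$ almost surely at each $(r,t,\xi)$. The map $b$ is Lipschitz and $C^1$, its derivative is as stated in the Theorem, and*

$$
|b(x+w)-b(x)-Db(x)w|\le C|w|^2. \tag{14}
$$

*Proof.* Let $V=U(\cdot\,;t,\xi+w)-U(\cdot\,;t,\xi)$. By (11), $\|V\|_*\le|w|/(1-q)$, so $b$ is Lipschitz. Taylor's formula in (3) gives

$$
V-Jw=\mathcal{KD}(V-Jw)+\mathcal K\rho,\qquad |\rho_i|\le C\big(|V_i|^2+E_0|V_0|^2\big).
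$$

By (10) and (11), $\|V-Jw\|\le C|w|^2$, with $C$ independent of $p$, $t$ and $\xi$. Letting $p\to\infty$ gives $|V_i(r)-J_i(r)w|\le Ce^{\eta r}|w|^2$ almost surely. By continuity, this holds for all $w$ simultaneously, so $J_i=D_\xi U_i$.

Taylor's formula for $f$ now gives the stated derivative and (14). By (14), $Db$ is a uniform limit of continuous difference quotients, so it is continuous. ∎

In particular, both equations in (5) are well posed, and $X$ is deterministic.

## 4. The fluctuation equation and its increments

Call an array of processes $h=(h_{ij})$ a *kernel* if the following hold:

- for $i\ne j$, the entry $h_{ij}$ is one fixed function of $(W_i,W_j)$, and $E_jh_{ij}=0$;
- the diagonal entry $h_{ii}$ is one fixed function of $W_i$.

Put $(S_Nh)_i=N^{-1/2}\sum_{j=1}^Nh_{ij}$. Given $W_i$, the terms with $j\ne i$ are independent and centered. Applying (T2) to them and bounding the diagonal term separately gives

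$$
\|S_Nh\|_{\nu,p}\le C_p\|h\|_{\nu,p}. \tag{15}
$$

We need the two kernels

$$
\tilde F_{ij}=F(U_i,U_j)-E_0F(U_i,U_0),\qquad \varphi_{ij}=\mathcal K\tilde F_{ij}+\zeta_j .
$$

Define a random linear operator $M$ by

$$
(MV)_i=\frac1N\sum_{k=1}^ND_{ik}^N(V_i,V_k),\qquad D_{ik}^N=\int_0^1DF\big((1-s)(U_i,U_k)+s(U_i^N,U_k^N)\big)\,ds .
$$

By Lemma 1(i), $M$ has norm at most $4L$ for each $\|\cdot\|_{\nu,p}$. By construction,

$$
(MY^N)_i=N^{-1/2}\sum_{k=1}^N\big[F(U_i^N,U_k^N)-F(U_i,U_k)\big].
$$

Subtracting (3) from (2) therefore gives the exact equation

$$
Y^N=\mathcal KMY^N+S_N\varphi . \tag{16}
$$

**Lemma 3.** *For every $p\ge2$,*

$$
\|Y^N\|_*+\|MY^N\|_*+\|S_N\tilde F\|_*\le C,\qquad \|\delta Y^N\|+\|\delta(MY^N)\|+\|\delta(S_N\tilde F)\|\le C\varepsilon .
$$

*Proof.* Since $F$ is Lipschitz, the bounds of Section 3 give $\|\tilde F\|_*+\|\varphi\|_*\le C$ and $\|\delta\tilde F\|_*+\|\delta\varphi\|_*\le C\varepsilon$. By (15), the same bounds hold for $S_N\tilde F$ and $S_N\varphi$. Applying (11) to (16) proves the first assertion.

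Let a prime indicate the parameter $(t',\xi')$. Then

$$
\delta(MY^N)=M\,\delta Y^N+(\delta M)(Y^N)'.
$$

Since $DF$ is Lipschitz, (10) and (13) give

$$
\|(\delta M)(Y^N)'\|\le C\big(\|\delta U\|_*+\|\delta U^N\|_*\big)\|(Y^N)'\|_*\le C\varepsilon .
$$

Hence (16) yields $\delta Y^N=\mathcal KM\,\delta Y^N+\Phi$ with $\|\Phi\|\le C\varepsilon$. By (11), $\|\delta Y^N\|\le C\varepsilon$, and the bound on $\delta(MY^N)$ follows. ∎

## 5. The expansion

In this section $p=2$. Let $\mathcal D$ act on a kernel through its first index:

$$
(\mathcal Dh)_{ij}=E_0\big[D_{i0}(h_{ij},h_{0j})\big],\qquad i,j\ne0.
$$

This is again a kernel, because $D_{i0}$ does not involve $W_j$ when $j\ne i$. As before, $\mathcal D$ has norm at most $4L$. So

$$
\psi=\sum_{n\ge0}(\mathcal{KD})^n\varphi
$$

is a kernel with $\|\psi\|_*\le C$, and $\psi=\mathcal{KD}\psi+\varphi$.

**Lemma 4.** *Every kernel $h$ with $\|h\|_*<\infty$ satisfies*

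$$
\|MS_Nh-S_N\mathcal Dh\|\le CN^{-1/2}\|h\|_*.
$$

*Proof.* The operator norm of $D_{ik}^N-D_{ik}$ is at most $CN^{-1/2}(|Y_i^N|+|Y_k^N|)$. By (10), (15) and Lemma 3, replacing $D_{ik}^N$ by $D_{ik}$ in $MS_Nh$ costs at most $CN^{-1/2}\|h\|_*$.

After this replacement, the difference at a fixed index $i$ and time $r$ is

$$
N^{-3/2}\sum_{j,k=1}^Nc_{jk},\qquad c_{jk}=D_{ik}(h_{ij},h_{kj})-(\mathcal Dh)_{ij}.
$$

Each $c_{jk}$ has $L^2$ norm at most $c:=8Le^{\eta r}\|h\|$.

Suppose that $i,j,k$ are distinct. Then $c_{jk}$ is a function of $(W_i,W_j,W_k)$. We have $E_jc_{jk}=0$ because $h$ and $\mathcal Dh$ are kernels, and $E_kc_{jk}=0$ by the definition of $\mathcal D$. Two such terms $c_{jk}$ and $c_{j'k'}$ are therefore orthogonal unless $\{j,k\}=\{j',k'\}$. So the sum of all these terms has $L^2$ norm at most $\sqrt2Nc$.

At most $3N$ terms remain, and they contribute at most $3Nc$. ∎

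**Proposition 5.** *Uniformly for $(t,\xi)$ in compact sets,*

$$
\|Y^N-S_N\psi\|_{\eta,2}+\|MY^N-S_N\mathcal D\psi\|_{\eta,2}\le CN^{-1/2}.
$$

*In particular, for all $r\le0$ and $1\le i\le N$,*

$$
\Big\|U_i^N(r)-U_i(r)-\frac1N\sum_{j=1}^N\psi_{ij}(r)\Big\|_{L^2}\le\frac{Ce^{\eta r}}N .
$$

*Proof.* Subtract $S_N\psi=\mathcal KS_N\mathcal D\psi+S_N\varphi$ from (16). With $V=Y^N-S_N\psi$, this gives

$$
V=\mathcal K\big(MY^N-S_N\mathcal D\psi\big),\qquad MY^N-S_N\mathcal D\psi=MV+\big(MS_N\psi-S_N\mathcal D\psi\big).
$$

Lemma 4 and (11) bound $V$. The second identity then bounds $MY^N-S_N\mathcal D\psi$. ∎

## 6. Proof of the Theorem

For a square integrable kernel $h$,

$$
\big((S_Nh)_i(r)\big)_{1\le i\le m}\Longrightarrow\big(\mathbb Ih_{i\bullet}(r)\big)_{1\le i\le m}, \tag{17}
$$

and this holds jointly for finitely many kernels and times. Indeed, the terms with $j\le m$ tend to zero. Given $W_1,\dots,W_m$, the vectors $(h_{ij}(r))_{1\le i\le m}$ with $j>m$ are i.i.d., centered and square integrable. Apply (T1) conditionally, and then integrate over $W_1,\dots,W_m$.

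### Part (a)

Apply $\mathbb I$ to $\psi_{i\bullet}=\mathcal K(\mathcal D\psi)_{i\bullet}+\varphi_{i\bullet}$. The result is (7), so by uniqueness

$$
Y_i=\mathbb I\psi_{i\bullet}. \tag{18}
$$

Proposition 5 and (17) now give convergence of the finite dimensional distributions.

For convergence in the uniform topology, we check the increment bound in (T3). Lemma 3 gives it in the variable $\xi$, for every $p$. For the variable $r$, let $\tilde z=N^{-1/2}\sum_{j=1}^Nz_j$, which has the law of $z_1$. At $t=0$, equation (16) reads

$$
Y^N=\mathcal K\big[MY^N+S_N\tilde F+\gamma(\tilde z,0)\big]+(\tilde z,-\tilde z).
$$

Lemma 1(iii), Lemma 3 and (12) give the bound $C|r-r'|^{1/2}$ in every $L^p$. Thus (T3) applies on a box containing $[-T,0]\times B_R$.

Finally, fix $\xi$. Both $\varphi_{i\bullet}$ and $D_{i0}$ depend on $W_i$ only through the path $U_i$. The same is then true of every term in the series for $\psi_{i\bullet}$. By (18), $Y_i=\sum_n\chi_n\phi_n(U_i)$ for deterministic maps $\phi_n$. Since $\chi$ is independent of $U_i$, this process is Gaussian given $U_i$.

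### Part (b)

Sections 4 and 5 used only that $\zeta_j$ is a fixed centered function of $W_j$ with $\|\zeta\|_*\le C$ and $\|\delta\zeta\|_*\le C\varepsilon$. The forcing $\check\zeta_j$ of (4) has the same properties. So Lemma 3 and Proposition 5 also hold for the corresponding objects $\check Y^N$, $\check M$ and $\check\psi$. By (4), linearity and Lemma 2,

$$
\check\psi_{ij}=\psi_{ij}-D_\xi U_i\,Pz_j(t). \tag{19}
$$

Since $\mathbf PF(U,V)=Pf(v)$, the definitions (6) say that

$$
\Gamma_t^N(x)=\mathbf P(S_N\tilde F)_1(0;t,x),\qquad \mathcal R_t^N(x)=\mathbf P(\check M\check Y^N)_1(0;t,x).
$$

Lemma 3 gives the increment bound in (T3) for these two fields. The bound also holds for $\bar W^N$, which has the law of $W_1$. By Proposition 5, (17) and (T3), the triple $(\Gamma^N,\mathcal R^N,\bar W^N)$ converges in the stated space to the image under $\mathbb I$ of

$$
\Big(\mathbf P\tilde F_{1\bullet}(0;t,x),\ \ \mathbf P(\mathcal D\check\psi)_{1\bullet}(0;t,x),\ \ W_\bullet(t)\Big). \tag{20}
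$$

Now $\mathbf P(\mathcal DV)_1=E_0[PDf(u_0)v_0]$. Together with (18) and (19), this identifies the limit as $(\Gamma,\mathcal R,\bar W)$, with $\Gamma$ and $\mathcal R$ as in (8).

The formulas for $\mathbf PF$ and $\mathbf P\mathcal D$ also show that (20) does not involve $W_1$. It is a function of $W_\bullet$ alone, so its image under $\mathbb I$ is jointly Gaussian.

### Part (c)

Put $Z^N=\sqrt N(X^N-X)$ and $\Xi^N=\Gamma^N+\mathcal R^N$. Choose $R>1+\sup_{t\le T}|X_t|$. By (5),

$$
Z_t^N=\int_0^t\Big(\sqrt N\big[b_s^N(X_s^N)-b_s^N(X_s)\big]+\Xi_s^N(X_s)\Big)ds+\sigma P\bar W_t^N .
$$

The maps $b_s^N$ are uniformly Lipschitz, so Gronwall's inequality gives

$$
\sup_{t\le T}|Z_t^N|\le C\int_0^T|\Xi_s^N(X_s)|\,ds+C\sup_{t\le T}|\bar W_t^N|.
$$

Since $X$ is deterministic, Lemma 3 and Doob's inequality bound the right side in $L^2$, uniformly in $N$. This proves the mean square estimate.

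Using $b_s^N=b+N^{-1/2}\Xi_s^N$, rewrite the equation as

$$
Z_t^N=\int_0^t\big[Db(X_s)Z_s^N+\Xi_s^N(X_s)+\rho_s^N\big]ds+\sigma P\bar W_t^N .
$$

By (14),

$$
|\rho_s^N|\le CN^{-1/2}|Z_s^N|^2+\big|\Xi_s^N(X_s^N)-\Xi_s^N(X_s)\big|.
$$

Both terms tend to zero in probability, uniformly in $s\le T$. The first does so by the mean square estimate. For the second, $X^N\to X$ uniformly in probability, and $\Xi^N$ is equicontinuous in probability on $[0,T]\times B_R$ because it is tight by (b).

The equation $Z_t=\int_0^tDb(X_s)Z_s\,ds+\Phi_t$ has a unique solution, which is a deterministic bounded linear function of $\Phi\in C([0,T],H_{cu})$. Part (b) and the continuous mapping theorem therefore give $Z^N\Longrightarrow Z$, where $Z$ solves (9). As a continuous linear image of $(\Gamma,\mathcal R,\bar W)$, the process $Z$ is Gaussian. ∎
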